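# A short proof of the Fredholm and compactness criteria on bounded symmetric domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hagger proved that a band-dominated operator on a weighted Bergman space over a bounded symmetric domain is Fredholm if and only if all its limit operators are invertible. He also proved that it is compact if and only if its Berezin transform vanishes at the boundary. We give short proofs of both theorems in their original generality. The main step is a covering argument with summable errors. It replaces both the patching of local inverses and the Lindner–Seidel iteration previously used to bound the inverses of the limit operators.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb C^n$ be an irreducible bounded symmetric domain in its Harish-Chandra realization, with genus $g$ and root multiplicity $a$. Put $\kappa=(\operatorname{rank}\Omega-1)a/2$. Let $d$ be the Bergman distance, $D(z,r)$ its open balls, and $\phi_z$ the geodesic symmetry interchanging $0$ and $z$. Let $h(z,w)$ be the Jordan triple determinant, and write $h(z)=h(z,z)$.

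Fix $1<p<\infty$, with dual exponent $q$, and a real number $\nu$ such that
$$\nu+1>\kappa\max\{p/q,\ q/p\}.\tag{1}$$
This is equivalent to the standing assumption $p(\nu+1)>\nu+1+\kappa>p\kappa$ of [H2].

Put $\lambda=\nu+g$, and let $dv=c_\nu h(w)^\nu dw$ be normalized to have mass one. Write $L^p=L^p(\Omega,v)$, and let $H=A^p_\nu$ be its subspace of holomorphic functions. Adjoints refer to the pairing $\langle f,u\rangle=\int f\bar u\,dv$. The Bergman projection is
$$Pf(z)=\langle f,e_z\rangle,\qquad e_z(w)=h(w,z)^{-\lambda}.$$
The *Berezin transform* of $A\in\mathcal L(H)$ is $\mathcal BA(z)=h(z)^\lambda\langle Ae_z,e_z\rangle$.

We identify an indicator function $1_E$ with its multiplication operator, and put $\chi_r=1_{D(0,r)}$. An operator $T\in\mathcal L(L^p)$ is a *band operator of width* $\omega>0$ if $1_ET1_F=0$ whenever $d(E,F)\ge\omega$. Norm limits of band operators are *band-dominated*. They form a closed algebra, and their adjoints are band-dominated on $L^q$. An operator $A\in\mathcal L(H)$ is called band-dominated if $AP$ is.

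Define
$$U_zf=j_{z,p}\cdot(f\circ\phi_z),\qquad j_{z,p}(w)=h(z)^{\lambda/p}h(w,z)^{-2\lambda/p}.$$
For an operator $X$ on $L^p$ or on $H$, put $X_z=U_zXU_z$. For $A\in\mathcal L(H)$, the map $z\mapsto A_z$ has a weakly continuous extension $x\mapsto A_x$ to the Stone–Čech compactification $\beta\Omega$ (see Section 2). The *limit operators* of $A$ are the $A_x$ with $x$ in the compact set $\Gamma=\beta\Omega\setminus\Omega$. In a limit $z\to x$, the variable $z$ always ranges over $\Omega$.

### The theorems

These are the main results of [H2].

**Theorem A.** For $A\in\mathcal L(H)$ the following are equivalent:

1. $A$ is compact.
2. $A$ is band-dominated and $A_x=0$ for all $x\in\Gamma$.
3. $A$ is band-dominated and $\mathcal BA(z)\to0$ as $z\to\partial\Omega$.

**Theorem B.** For band-dominated $A\in\mathcal L(H)$ the following are equivalent:

1. $A$ is Fredholm.
2. For all $x\in\Gamma$, $A_x$ is invertible and $\|A_x^{-1}\|\le\|(A+\mathcal K(H))^{-1}\|$.
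3. For all $x\in\Gamma$, $A_x$ is invertible, and $\sup_{x\in\Gamma}\|A_x^{-1}\|<\infty$.
4. For all $x\in\Gamma$, $A_x$ is invertible.

### Previous proofs

Theorem A extends results of Axler–Zheng [AZ], Engliš [E], Suárez [S] and Mitkovski–Suárez–Wick [MSW]. For the Toeplitz algebra of the ball, Theorem B is in [H1].

The hardest implication is (4)⇒(1) in Theorem B. Its proof in [H2] has two stages. First, uniformly bounded local inverses are patched together, using a criterion from [H1], to give (3)⇒(1). Second, an iteration that repeatedly localizes and recentres limit operators shows that the infimum of their lower norms is attained, giving (4)⇒(3). Both stages use partitions of unity obtained from the finite asymptotic dimension of $\Omega$ [CG].

The iteration is due to Lindner and Seidel [LS], who used it to settle the corresponding long-standing question on $\mathbb Z^n$. Špakula and Willett [SW] extended it to discrete spaces with property A. The most streamlined treatment I know that covers the present setting is that of Hagger and Seifert [HS], which keeps the two-stage structure. See [FH] for recent work combining these methods with quantum harmonic analysis.

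### What is new

The theorems are Hagger's; the contribution here is the proof. We prove (4)⇒(1) directly, without first bounding the inverses uniformly.

The idea is as follows. Where an operator $T$ is bounded below by $1/k$ on sufficiently large balls, localization bounds $f$ by $k\|Tf\|+2^{-k-1}\|f\|$. By compactness of $\Gamma$, finitely many such regions cover a neighbourhood of infinity. Their errors add up to less than $\frac12\|f\|$ and can be absorbed. This is Lemma 3. To my knowledge, this argument has not been used for limit operators before.

The proof also dispenses with:

- asymptotic dimension and the patching of local inverses;
- the theorem that regularizers are band-dominated;
- shift invariance of the set of limit operators;
- the auxiliary projections $P_\alpha$, the Toeplitz operators $T_{b_z}$, and the reduction to $p\le2$ used in [H2].

We do not reprove that the infimum of the lower norms is attained. That auxiliary statement is part of neither theorem.

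## 2. Classical facts

Besides textbook analysis, we use only the following three facts.

**(F1) Basic geometry** ([FK], [He], [E]). Closed $d$-balls are compact, and automorphisms of $\Omega$ are isometries. Each $\phi_z$ is an involutive automorphism, and $\phi_z(w)$ is continuous in $(z,w)$. The function $h(z,w)=\overline{h(w,z)}$ is a polynomial in $z,\bar w$ without zeros on $\overline\Omega\times\Omega$, and $h(z,0)=1$. We have $0<h(z)\le1$ on $\Omega$ and $h(z)=0$ on $\partial\Omega$. Moreover,
$$h(\phi_zw,\phi_zy)=\frac{h(z)h(w,y)}{h(w,z)h(z,y)},\qquad dv(\phi_zw)=|j_{z,p}(w)|^p\,dv(w).$$
On $L^2$, the operator $P$ is the orthogonal projection onto $A^2_\nu$.

**(F2) The Forelli–Rudin estimate** ([FK, Theorem 4.1]). If $\tau>-1$ and $c>\kappa$, there is a constant $C$ such that
$$\int_\Omega h(w)^\tau|h(z,w)|^{-g-\tau-c}\,dw\le C\,h(z)^{-c}\qquad(z\in\Omega).$$

**(F3) The Iwasawa decomposition** ([He, Chapter VI]). There is a Lie subgroup $S=\mathsf A\ltimes\mathsf N$ of $\operatorname{Aut}\Omega$, with $\mathsf A$ a vector group, such that $s\mapsto s0$ is a homeomorphism from $S$ onto $\Omega$. For $a_0\in\mathsf A$ in the open positive Weyl chamber, $a_0^{-j}na_0^j$ tends to the identity as $j\to\infty$, uniformly for $n$ in compact subsets of $\mathsf N$.

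We record some immediate consequences. By (F1),
$$j_{z,p}(\phi_zw)=\frac1{j_{z,p}(w)},\qquad |j_{z,p}(w)|=\Big(\frac{h(\phi_zw)}{h(w)}\Big)^{\lambda/p}.\tag{2}$$
So $U_z$ is an isometric involution of $L^p$ that preserves $H$, and $U_z^*$ is an isometric involution of $L^q$. They satisfy
$$U_z1_EU_z=1_{\phi_zE},\qquad U_z^*1_EU_z^*=1_{\phi_zE}.\tag{3}$$

Testing on $C_c(\Omega)$ shows that $z\mapsto U_z$ is strongly continuous, and that $U_z\to0$ weakly as $z\to\partial\Omega$. Closed balls in $\mathcal L(H)$ are compact in the weak operator topology, so $z\mapsto A_z$ does extend to $\beta\Omega$. The weak convergence $U_z\to0$ also gives
$$K_x=0\qquad(K\in\mathcal K(H),\ x\in\Gamma).\tag{4}$$

Finally, by Montel's theorem, each $\chi_r$ is compact when restricted to $A^p_\nu$ or to $A^q_\nu$.

## 3. Localization and the covering argument

This section is valid for every $p\in(1,\infty)$ and does not use holomorphic functions.

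The multiplication in $S$ is
$$(a'n')(an)=(a'a)\,(a^{-1}n'a)\,n.\tag{5}$$
Hence the product $ds=da\,dn$ of left Haar measures is a left Haar measure on $S$. We denote all these measures by $|\cdot|$.

For a Borel set $E\subset\Omega$, put $m(E)=|\{s\in S:s^{-1}0\in E\}|$. This is finite if $E$ is bounded. By transitivity and left invariance, $|\{s:w\in sE\}|=m(E)$ for every $w\in\Omega$. Tonelli's theorem therefore gives
$$\int_S\|1_{sE}f\|^p\,ds=m(E)\|f\|^p.\tag{6}$$

Write $F_\rho=\{w:d(w,F)\le\rho\}$. The first lemma is the classical Følner property of $S$.

**Lemma 1.** For all $\rho,\eta>0$ there is a compact $F\subset\Omega$ with $m(F)>0$ and $m(F_\rho)\le(1+\eta)m(F)$.

*Proof.* The set $C=\{s:d(s0,0)\le\rho\}$ is compact. Thus $C\subset C_1C_2$ for compact sets $C_1\subset\mathsf A$ and $C_2\subset\mathsf N$. Put $\theta=\sqrt{1+\eta}$.

Choose a cube $Q\subset\mathsf A$ so large that $|C_1Q|\le\theta|Q|$. Fix a compact $Y\subset\mathsf N$ of positive measure. By outer regularity, the identity of $\mathsf N$ has a neighbourhood $O$ with $|OY|\le\theta|Y|$. Replacing $Q$ by $Qa_0^j$ for large $j$, we may assume that $a^{-1}C_2a\subset O$ for all $a\in Q$.

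Let $\Phi=QY$. By (5), $C\Phi\subset(C_1Q)(OY)$, so $|C\Phi|\le(1+\eta)|\Phi|$. Take $F=\Phi^{-1}0$, so that $m(F)=|\Phi|$. If $s^{-1}0\in F_\rho$, then $d(s^{-1}0,t^{-1}0)\le\rho$ for some $t\in\Phi$, that is, $st^{-1}\in C$. Hence $m(F_\rho)\le|C\Phi|$. ∎

Define the local lower bound
$$\ell_r(T,z)=\inf\{\|Tf\|:\ \|f\|=1,\ f=0\text{ outside }D(z,r)\}.$$

The next proof averages over translated cutoffs, as in the second proof of [LS, Proposition 6], where the idea is credited to Chandler-Wilde, Chonchaiya and Lindner. For us it is essential that in part (a) the function $f$ need not be supported in $V$.

**Lemma 2.** Let $T$ be band-dominated on $L^p$ and let $\varepsilon>0$. There is $r>0$ such that, for every Borel set $V\subset\Omega$ and every $c\ge0$:

(a) if $\ell_r(T,z)\ge c$ for all $z\in V$, then $c\|1_Vf\|\le\|Tf\|+\varepsilon\|f\|$ for all $f\in L^p$;

(b) if $\|T1_{D(z,r)}\|\le c$ for all $z\in V$, then $\|T1_V\|\le c+\varepsilon$.

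*Proof.* Choose a band operator $T_0$, of width $\omega$, with $\|T-T_0\|\le\varepsilon/4$. Choose $\eta>0$ with $2\|T_0\|\eta^{1/p}\le\varepsilon/2$, and take $F$ from Lemma 1 with $\rho=2\omega$. Put $E=F_\omega$ and $Z=F_{2\omega}\setminus F$. Then $m(Z)\le\eta\,m(E)$.

On $L^p(S;L^p)$ use the norm
$$[\![f_s]\!]=\Big(\frac1{m(E)}\int_S\|f_s\|^p\,ds\Big)^{1/p}.$$
By (6), $[\![1_{sE}f]\!]=\|f\|$ and $[\![1_{sZ}f]\!]\le\eta^{1/p}\|f\|$.

If $u$ vanishes outside $sF$, then $T_0u$ vanishes outside $sE$. If $u$ vanishes on $sF_{2\omega}$, then $T_0u$ vanishes on $sE$. In both cases $T_01_{sE}u=1_{sE}T_0u$. Hence, for every $f$,
$$\|T_01_{sE}f-1_{sE}T_0f\|\le2\|T_0\|\,\|1_{sZ}f\|.$$
It follows that
$$[\![T1_{sE}f-1_{sE}Tf]\!]\le\big(2\|T_0\|\eta^{1/p}+2\|T-T_0\|\big)\|f\|\le\varepsilon\|f\|,$$
and therefore
$$\big|\,[\![T1_{sE}f]\!]-\|Tf\|\,\big|\le\varepsilon\|f\|.\tag{7}$$

Take $r>\operatorname{diam}E$. Each translate $sE$ either misses $V$ or lies in a ball $D(z,r)$ with $z\in V$. In case (a), this gives $c\|1_{sE}1_Vf\|\le\|T1_{sE}f\|$ for all $s$. In case (b), it gives $\|T1_{sE}1_Vf\|\le c\|1_{sE}f\|$ for all $s$. Take $[\![\cdot]\!]$ and apply (7), to $f$ in case (a) and to $1_Vf$ in case (b). ∎

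Here is the main step. Its hypothesis requires no uniformity in $x$.

**Lemma 3.** Let $T$ be band-dominated on $L^p$. Suppose that
$$\inf_{r>0}\ \liminf_{z\to x}\ \ell_r(T,z)>0\qquad\text{for each }x\in\Gamma.$$
Then there are $C,t>0$ such that $\|f\|\le C\|Tf\|+2\|\chi_tf\|$ for all $f\in L^p$.

*Proof.* For $k=1,2,\dots$, let $r_k$ be the radius given by Lemma 2 for $\varepsilon=2^{-k-1}/k$. Let $W_k$ be the union of all open sets $W\subset\beta\Omega$ such that $\ell_{r_k}(T,\cdot)\ge1/k$ on $W\cap\Omega$. By Lemma 2(a),
$$\|1_{W_k\cap\Omega}f\|\le k\|Tf\|+2^{-k-1}\|f\|.$$

A point $x\in\Gamma$ lies in $W_k$ as soon as $1/k$ is smaller than the infimum in the hypothesis. By compactness, $W_1,\dots,W_N$ cover $\Gamma$ for some $N$. The complement of their union is a compact subset of $\Omega$, so it lies in some $D(0,t)$. Thus
$$\|f\|\le\|\chi_tf\|+\sum_{k=1}^N\|1_{W_k\cap\Omega}f\|\le\|\chi_tf\|+N^2\|Tf\|+\tfrac12\|f\|.$$
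Take $C=2N^2$. ∎

## 4. The Bergman projection and limit operators

The next lemma is known [H1]. We include a direct proof by Schur's test.

**Lemma 4.** $P$ is a bounded, band-dominated projection of $L^p$ onto $H$. Its adjoint is given by the same formula and projects $L^q$ onto $A^q_\nu$.

*Proof.* By (1), there are $\alpha,\delta>0$ such that both $\alpha p$ and $\alpha q$ lie in $(\kappa+\delta,\ \nu+1-\delta)$. Consider the symmetric kernel
$$M(z,w)=|h(z,w)|^{-\lambda}h(\phi_zw)^{-\delta}=h(z)^{-\delta}h(w)^{-\delta}|h(z,w)|^{-\lambda+2\delta}.$$
For $\sigma\in\{\alpha p,\alpha q\}$, apply (F2) with $\tau=\nu-\sigma-\delta$ and $c=\sigma-\delta$ to obtain
$$\int M(z,w)h(w)^{-\sigma}\,dv(w)\le C\,h(z)^{-\sigma}.$$
By Schur's test with the function $h^{-\alpha}$, the kernel $M$ defines a bounded operator on $L^p$. It dominates the kernel of $P$, so $P$ is bounded.

Restricting the kernel of $P$ to $\{d(z,w)<\omega\}$ gives a band operator. Since $d(0,\phi_zw)=d(z,w)$, its distance from $P$ is at most
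$$\|M\|\sup\{h(y)^\delta:d(0,y)\ge\omega\}.$$
This tends to $0$ as $\omega\to\infty$.

Finally, $Pf$ is holomorphic and $P$ fixes polynomials. Polynomials are dense in $H$, as one sees by taking Fejér means for the rotations $w\mapsto e^{i\theta}w$. So $P$ projects onto $H$. The claim about $P^*$ follows because the kernel is Hermitian and (1) is symmetric in $p$ and $q$. ∎

For every band-dominated $B$ on $L^p$ and every $r>0$,
$$\sup_{z\in\Omega}\Big(\|(1-\chi_t)B_z\chi_r\|+\|\chi_rB_z(1-\chi_t)\|\Big)\to0\qquad(t\to\infty).\tag{8}$$
Indeed, if $B$ has width $\omega$, then so does every $B_z$ by (3), and both terms vanish for $t\ge r+\omega$. The general case follows by approximation.

**Lemma 5.** Let $A\in\mathcal L(H)$ be band-dominated, let $R\in\mathcal L(H)$ be arbitrary, and let $x\in\beta\Omega$. Then:

(a) $A_z\to A_x$ strongly as $z\to x$;

(b) $\|(A_z-A_x)RP_z\chi_r\|\to0$ as $z\to x$, for every $r>0$;

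(c) $(RA)_x=R_xA_x$ and $(AR)_x=A_xR_x$.

*Proof.* Let $B$ be any band-dominated operator on $L^p$ with range in $H$. The set
$$\mathcal C(B,r)=\{B_z\chi_rf:\ z\in\Omega,\ \|f\|\le1\}$$
is bounded in $H$, so its image under each $\chi_t$ is totally bounded. By (8), $\chi_t\to I$ uniformly on $\mathcal C(B,r)$. Hence $\mathcal C(B,r)$ is itself totally bounded.

From now on let $B=AP$, so that $B_z=A_z$ on $H$.

(a) Let $f\in H$ with $\|f\|\le1$. For every $r$, the orbit $\{A_zf:z\in\Omega\}$ lies within distance $\|B\|\|f-\chi_rf\|$ of $\mathcal C(B,r)$. The orbit is therefore relatively compact, so the weak convergence $A_zf\to A_xf$ is norm convergence.

(b) A bounded, strongly convergent net of operators converges uniformly on totally bounded sets. Apply this to the set $R\,\mathcal C(P,r)$.

(c) By (a), $R_zA_zf=R_z(A_z-A_x)f+R_zA_xf$ tends weakly to $R_xA_xf$.

For the other product, put $u_z=(R_z-R_x)f$. This is bounded in $H$ and tends weakly to $0$, so $\|\chi_tu_z\|\to0$ for each $t$. Moreover,
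$$\|\chi_rA_zu_z\|\le\|B\|\,\|\chi_tu_z\|+\|\chi_rB_z(1-\chi_t)\|\,\|u_z\|.$$
By (8), $\chi_rA_zu_z\to0$ for each $r$, so $A_zu_z\to0$ weakly. Hence $A_zR_zf=A_zu_z+A_zR_xf$ tends weakly to $A_xR_xf$. ∎

## 5. Proof of Theorem B

**1 ⇒ 2.** Let $R$ be any inverse of $A$ modulo compact operators, and let $x\in\Gamma$. By (4) and Lemma 5(c), $R_xA_x=A_xR_x=I$. Thus $\|A_x^{-1}\|=\|R_x\|\le\|R\|$. Take the infimum over $R$.

**2 ⇒ 3 ⇒ 4** is trivial.

**4 ⇒ 1.** We use the customary extension $T=AP+I-P$, which is band-dominated by Lemma 4. It acts as $A\oplus I$ on $L^p=H\oplus\ker P$, so it suffices to show that $T$ is Fredholm.

We check the hypothesis of Lemma 3 for $T$ and $T^*$. Fix $x\in\Gamma$. Each $P_z$ is a projection onto $H$, and $T_z=A_zP_z+I-P_z$. Put
$$G(z)=A_x^{-1}P_z+I-P_z,\qquad M_x=\|A_x^{-1}\|\|P\|+\|I-P\|.$$
Then $\|G(z)\|\le M_x$, and
$$G(z)T_z-I=A_x^{-1}(A_z-A_x)P_z,\qquad T_zG(z)-I=(A_z-A_x)A_x^{-1}P_z.$$

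Fix $r>0$. By Lemma 5(b), for all $z$ sufficiently close to $x$,
$$\|(G(z)T_z-I)\chi_r\|\le\tfrac12,\qquad\|(T_zG(z)-I)\chi_r\|\le\tfrac12.$$
Let $f\in L^p$ and $u\in L^q$ vanish outside $D(0,r)$. The first inequality and the adjoint of the second give
$$\tfrac12\|f\|\le\|G(z)T_zf\|\le M_x\|T_zf\|,$$
$$\tfrac12\|u\|\le\|\chi_rG(z)^*(T_z)^*u\|\le M_x\|(T_z)^*u\|.$$
By (3), this says that $\ell_r(T,z)$ and $\ell_r(T^*,z)$ are at least $1/(2M_x)$ for $z$ near $x$. This bound does not depend on $r$. So Lemma 3 applies to $T$ on $L^p$ and to $T^*$ on $L^q$.

Writing $\chi_tf=\chi_tTf+\chi_t(I-T)f$ in its conclusion, we obtain
$$\|f\|\le(C+2)\|Tf\|+2\|\chi_t(I-T)f\|,$$
and likewise for $T^*$. Since $I-T=P(I-T)P$, both $I-T$ and $I-T^*$ take values in holomorphic functions. Hence $\chi_t(I-T)$ and $\chi_t(I-T^*)$ are compact.

An operator that is bounded below up to a compact term has closed range and finite-dimensional kernel. Thus $T$ has closed range, and both $\ker T$ and $\ker T^*$ are finite-dimensional. So $T$ is Fredholm. ∎

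## 6. Proof of Theorem A

Put $B=AP$. For $f\in H$, the mean value property gives $h(z)^{\lambda/p}|f(z)|=|U_zf(0)|\le\|f\|$. Applying this to $Pf(z)=\langle f,e_z\rangle$ for $f\in L^p$, and then interchanging $p$ and $q$, we get
$$\|e_z\|_q\le\|P\|\,h(z)^{-\lambda/p},\qquad\|e_z\|_p\le\|P\|\,h(z)^{-\lambda/q}.\tag{9}$$

**1 ⇒ 2 and 3.** We have $\chi_t\to I$ strongly on $L^p$ and on $L^q$. Since $B$ is compact, the band operators $\chi_tB\chi_t$ converge to $B$ in norm. So $A$ is band-dominated, and its limit operators vanish by (4).

By (9), the functions $h(z)^{\lambda/q}e_z$ are bounded in $H$. As $z\to\partial\Omega$ they tend to $0$ locally uniformly, hence weakly. Therefore
$$|\mathcal BA(z)|\le\|P\|\,\|A(h(z)^{\lambda/q}e_z)\|\to0.$$

**A sufficient condition for compactness.** Suppose that $B$ is band-dominated and that
$$\lim_{z\to\partial\Omega}\|B_z\chi_r\|=0\qquad\text{for every }r>0.\tag{10}$$
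Given $\varepsilon>0$, take $r$ from Lemma 2 applied to $B$. Then $\|B1_{D(z,r)}\|=\|B_z\chi_r\|\le\varepsilon$ for all $z$ outside some ball $D(0,t)$. Lemma 2(b) gives $\|B(1-\chi_t)\|\le2\varepsilon$. So $A$ is within $2\varepsilon$ of the compact operator $B\chi_t|_H$. Hence (10) implies that $A$ is compact.

**2 ⇒ 1.** By Lemma 5(b), $\|B_z\chi_r\|=\|A_zP_z\chi_r\|\to0$ as $z\to x$, for each $x\in\Gamma$. Every net tending to $\partial\Omega$ has a subnet converging to such an $x$. So (10) holds.

**3 ⇒ 1.** We use the familiar polarization of the Berezin transform. The function $b(w,y)=\langle Be_y,e_w\rangle$ is holomorphic in $(w,\bar y)$. It is the integral kernel of $B$: we have $Bf(w)=\langle f,B^*e_w\rangle$, and $B^*=P^*B^*$ gives $(B^*e_w)(y)=\overline{b(w,y)}$.

Put
$$F_z(w,y)=j_{z,p}(w)\,b(\phi_zw,\phi_zy)\,\overline{j_{z,q}(y)}.$$
This is also holomorphic in $(w,\bar y)$. By (2) and (9),
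$$|F_z(w,y)|\le\|A\|\|P\|^2h(w)^{-\lambda/p}h(y)^{-\lambda/q},\qquad|F_z(w,w)|=h(w)^{-\lambda}|\mathcal BA(\phi_zw)|.$$
The first relation shows that $(F_z)$ is a normal family. As $z\to\partial\Omega$, we have $d(0,\phi_zw)=d(z,w)\to\infty$. So by the second relation every limit function vanishes on the diagonal, and therefore vanishes identically. Thus $F_z\to0$ locally uniformly.

Substitute $y\mapsto\phi_zy$ in the integral for $B_zf$. By (2) and the identity $|j_{z,p}|^{p-1}=|j_{z,q}|$, this gives
$$|B_zf(w)|\le\int|F_z(w,y)|\,|f(y)|\,dv(y).$$
Since $v$ is a probability measure, $\|\chi_tB_z\chi_r\|\to0$ as $z\to\partial\Omega$, for all $t$ and $r$. Together with (8), this proves (10). ∎

**Remark (Toeplitz operators).** Let $\mathfrak T$ be the closed algebra generated by the operators $T_\psi=P\psi|_H$ with $\psi\in L^\infty$. By Lemma 4, every element of $\mathfrak T$ is band-dominated, so both theorems apply to it.

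The algebra $\mathfrak T$ also contains all compact operators. Normalized indicators of balls shrinking to $w$, used as symbols, give $\langle\cdot,e_w\rangle e_w\in\mathfrak T$. Products of these give $\langle\cdot,e_y\rangle e_w\in\mathfrak T$, because $e_y(w)\ne0$. The kernels span dense subspaces of $H$ and $H^*$, and $H$ has the approximation property because it is complemented in $L^p$.

Consequently, "band-dominated" may be replaced by "in $\mathfrak T$" in Theorem A. This includes the corollary stated for $p=2$ in [H2].

## References

[AZ] S. Axler, D. Zheng, *Compact operators via the Berezin transform*, Indiana Univ. Math. J. 47 (1998), 387–400.

[CG] G. Carlsson, B. Goldfarb, *On homological coherence of discrete groups*, J. Algebra 276 (2004), 502–514.

[E] M. Engliš, *Compact Toeplitz operators via the Berezin transform on bounded symmetric domains*, Integral Equations Operator Theory 33 (1999), 426–455.

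[FK] J. Faraut, A. Korányi, *Function spaces and reproducing kernels on bounded symmetric domains*, J. Funct. Anal. 88 (1990), 64–89.

[FH] R. Fulsche, R. Hagger, *Fredholm operators on abelian phase spaces*, arXiv:2511.18175.

[H1] R. Hagger, *The essential spectrum of Toeplitz operators on the unit ball*, Integral Equations Operator Theory 89 (2017), 519–556.

[H2] R. Hagger, *Limit operators, compactness and essential spectra on bounded symmetric domains*, J. Math. Anal. Appl. 470 (2019), 470–499; arXiv:1801.08442.

[HS] R. Hagger, C. Seifert, *Limit operators techniques on general metric measure spaces of bounded geometry*, J. Math. Anal. Appl. 489 (2020), 124180; arXiv:1908.01985.

[He] S. Helgason, *Differential Geometry, Lie Groups, and Symmetric Spaces*, Academic Press, 1978.

[LS] M. Lindner, M. Seidel, *An affirmative answer to a core issue on limit operators*, J. Funct. Anal. 267 (2014), 901–917; arXiv:1401.1300.

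[MSW] M. Mitkovski, D. Suárez, B. D. Wick, *The essential norm of operators on $A^p_\alpha(\mathbb B_n)$*, Integral Equations Operator Theory 75 (2013), 197–233.

[S] D. Suárez, *The essential norm of operators in the Toeplitz algebra on $A^p(\mathbb B_n)$*, Indiana Univ. Math. J. 56 (2007), 2185–2232.

[SW] J. Špakula, R. Willett, *A metric approach to limit operators*, Trans. Amer. Math. Soc. 369 (2017), 263–308; arXiv:1408.0678.
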